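\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
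\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dynamically Affine Maps of Projective Varieties]{The Artin-Mazur Zeta Function of a Dynamically Affine Self-Map of a Projective Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridy determined which dynamically affine self-maps of $\P^1$ in characteristic $p$ have a rational Artin-Mazur zeta function. We do the same for projective space of any dimension over any algebraically closed field of characteristic $p$, and for every projective variety over $\overline{\F}_p$. When the zeta function is not rational, it has a natural boundary and satisfies no algebraic differential equation.
\end{abstract}

\maketitle

\section{The Artin-Mazur Zeta Function}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties over $k$ are reduced, irreducible and separated. For a morphism $f:V\to V$, write $\Per_n(f)$ for the set of points of $V(k)$ fixed by $f^n$. We always assume that these sets are finite. The zeta function of Artin and Mazur \cite{AM} is
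\[
\zeta(f,V;t)=\exp\Big(\sum_{n\geq1}\#\Per_n(f)\frac{t^n}{n}\Big).
\]

Roughly, $f$ is dynamically affine if $V$ has a dense open subset $G/\Gamma$, with $G$ a commutative algebraic group and $\Gamma$ finite, on which $f$ is induced by an isogeny $\sigma$ of $G$ followed by a translation. For $V=\P^1$ and $\deg f\geq2$, Bridy \cite[Thms 1.2 and 1.3]{Bridy} decided when $\zeta$ is rational. In terms of the differential $d\sigma$ at the origin, his result says that $\zeta$ is transcendental if $d\sigma$ is nonzero and algebraic over $\F_p$, and rational otherwise. We consider the same problem in every dimension.

\begin{question}
Which dynamically affine self-maps of projective varieties have a rational zeta function?
\end{question}

We also strengthen the conclusion of transcendence. Say that a power series with finite positive radius of convergence has a \emph{differential boundary} if there is no point $t_0$ on its circle of convergence near which it satisfies a nonzero algebraic differential equation with coefficients meromorphic at $t_0$. (The equation is required to hold only inside the disc.) Such a series has the circle as a natural boundary, and it is differentially transcendental over $\C(t)$.

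On $\P^1$, the condition $\deg f\geq2$ excludes the maps $x\mapsto\lambda x$. In general we exclude these maps as subquotients of $\sigma$, and say that there is \emph{no linear factor} (Definition \ref{def: linear}). This is automatic if $k=\overline{\F}_p$, if $G$ is semiabelian, or if $f$ is polarized. We prove two theorems.

\begin{thm}\label{thm: main}
Let $f$ be a dynamically affine self-map of a variety $V$, with no linear factor. If $d\sigma$ has a nonzero eigenvalue that is algebraic over $\F_p$, then $\zeta(f,V;t)$ has a differential boundary.
\end{thm}

\begin{thm}\label{thm: main2}
Let $f$ be a dynamically affine self-map of a projective variety $V$, with no linear factor. If every nonzero eigenvalue of $d\sigma$ is transcendental over $\F_p$, then $\zeta(f,V;t)$ is rational.
\end{thm}

The variety $V$ need not be normal, and $p$ may divide $|\Gamma|$. The theorems combine to give the following classification.

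\begin{cor}\label{cor: main}
Let $f:V\to V$ be dynamically affine. Suppose that $V=\P^g$ and $\deg f\geq2$, or that $V$ is projective and $k=\overline{\F}_p$. Then $\zeta(f,V;t)$ is rational if no eigenvalue of $d\sigma$ is a root of unity, and it has a differential boundary otherwise. When $k=\overline{\F}_p$, it is rational exactly when some iterate of $f$ has zero differential at the generic point.
\end{cor}

The closest earlier work is that of Byszewski, Cornelissen and Houben \cite{BCH1}. On $\P^1$ they improved transcendence to non-holonomicity, by exhibiting a factor of $\zeta$ with a natural boundary. Theorem \ref{thm: main} goes further even on $\P^1$, since it rules out nonlinear differential equations. In higher dimension they used four hypotheses, (H1)--(H4), verified them for multiplication maps on Kummer varieties, and asked to what extent they are needed. We use none of them. Hypothesis (H1) says that the periodic points on the \emph{boundary} $V\setminus(G/\Gamma)$ have a rational zeta function, and it already fails for the squaring map on $\P^2$ when $p$ is odd.

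More is known when $V=G$. Abelian varieties were treated by Byszewski and Cornelissen \cite{BC}, whose dominant root condition for a natural boundary was removed by Baril Boudreau, Holmes and Nguyen \cite{BHN}. For all algebraic groups over $\overline{\F}_p$, the monograph \cite{BCH2} gives a fixed point formula, and a natural boundary dichotomy in the hyperbolic case.

\begin{rem}
Projectivity cannot be dropped from Theorem \ref{thm: main2}; see Remark \ref{rem: affine}. We do not treat maps with a linear factor, which exist only when $k\neq\overline{\F}_p$. Nor do we settle Bridy's conjecture that \emph{every} separable self-map of $\P^1$ over $\overline{\F}_p$ of degree at least $2$ has a transcendental zeta function. Theorem \ref{thm: main} proves its analogue for dynamically affine maps on all varieties.
\end{rem}

Section \ref{sec: affine} fixes the definitions. Sections \ref{sec: vector}--\ref{sec: lifting} count the periodic points in $G/\Gamma$, adapting the d\'evissage of \cite{BCH2}. The main difficulty is the boundary, on which the definition imposes no group structure. Section \ref{sec: boundary} shows that it carries an exponentially small part of the growth of periodic points, and Section \ref{sec: multipliers} controls the multipliers of these points. The theorems are proved in Sections \ref{sec: proof1} and \ref{sec: proof2}.

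\section{Overview of Dynamically Affine Maps}\label{sec: affine}

Algebraic groups and their subgroups are taken to be reduced, and $\#\ker$ counts $k$-points.

\begin{defin}
A morphism $f:V\to V$ is \emph{dynamically affine} if there are a connected commutative algebraic group $G$ of dimension $g\geq1$, an isogeny $\sigma:G\to G$ with $\ker(\sigma^n-1)$ finite for all $n\geq1$, a translate $\psi$ of $\sigma$, a finite group $\Gamma\subseteq\Aut(G)$, and an identification of $U=G/\Gamma$ with a dense open subset of $V$, such that the quotient map $\pi:G\to U$ satisfies $f\circ\pi=\pi\circ\psi$.
\end{defin}

This is the definition in \cite{BCH1}. In \cite[Ch 6.8]{Silverman} and \cite{Bridy}, one asks for $\deg\sigma\geq2$ instead of finiteness of the kernels. For $g=1$ that condition implies ours. Over $\overline{\F}_p$ ours follows from the finiteness of the sets $\Per_n(f)$, because $\psi$ has a periodic point, so that an iterate of $\psi$ is conjugate to an iterate of $\sigma$.

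\begin{defin}\label{def: linear}
A \emph{linear factor} of $\sigma$ is a nonzero homomorphism $m:G'\to\G_a$, defined on a connected $\sigma$-stable closed subgroup $G'$, such that $m\circ\sigma=\lambda m$ for some $\lambda\in k$.
\end{defin}

Since $\sigma$ and all $\sigma^n-1$ are surjective on $G'$, the scalar $\lambda$ is neither zero nor a root of unity. So there is no linear factor if $k=\overline{\F}_p$. Clearly there is none if $G$ is semiabelian. For polarized maps, see Lemma \ref{lem: polarized}.

\begin{lem}[{\cite[Lem 2.4]{Bridy}, \cite[Lems 3.1 and 4.1]{BCH1}}]\label{lem: count}
There is an automorphism $\alpha$ of $\Gamma$ with $\sigma\gamma=\alpha(\gamma)\sigma$ for all $\gamma\in\Gamma$, and
\[
\#(\Per_n(f)\cap U)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\#\ker(\gamma\sigma^n-1).
\]
\end{lem}

Let $N$ be a positive multiple of $p|\Gamma|$ times the order of $\alpha$, and put $\tau=\sigma^N$. We will replace $N$ by a multiple when convenient. Then $\tau$ commutes with $\Gamma$, and
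\begin{equation}\label{eqn: power}
(\gamma\sigma^n)^N=\tau^n.
\end{equation}
In particular, $\gamma\sigma^n-1$ is an isogeny for $n\geq1$.

Put $G_0=G$. Let $G_1$ be the largest connected affine subgroup of $G$, let $G_2$ be its unipotent part, and let $G_{i+1}=pG_i$ for $i\geq2$. This filtration ends in $0$, and every endomorphism preserves it. Among the quotients $B_i=G_i/G_{i+1}$, the group $B_0$ is an abelian variety, $B_1$ is a torus, and the others are vector groups \cite[Ch VII]{Serre}. An isogeny of $G$ induces isogenies of all $G_i$ and $B_i$. By the snake lemma, its degree, its inseparable degree $\deg_i$, and the size of its kernel are the products of the same quantities over the $B_i$.

As $\sigma-1$ is surjective, $\psi$ has a fixed point $x_0$. The finite map $\nu(x)=\pi(x+x_0)$ from $G$ onto $U$ satisfies $f\circ\nu=\nu\circ\sigma$.

When $V$ is projective, we write $\nu:W\to V$ for the normalization of $V$ in $k(G)$. Then $W$ is a normal projective variety that contains $G$ as an open subset, and $\sigma$ extends to a self-map of $W$ lying over $f$. This extension is finite because $f$ is. Indeed, $f$ is surjective, so $f^*$ is injective, hence bijective, on $\Q$-Cartier divisors modulo numerical equivalence. Thus an ample class is a pullback, and $f$ contracts no curve.

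\section{Maps from Vector Groups}\label{sec: vector}

Let $B=\G_a^r$ have coordinates $x_1,\dots,x_r$, and let $\phi$ be the $p$th power map. Then $M=\Hom(B,\G_a)$ is a free left module on the $x_i$ over the twisted polynomial ring $k\langle\phi\rangle$. An endomorphism of $B$ acts linearly on $M$ by precomposition, and we denote the action by the same letter. The reversal of the order of composition will never matter.

Let $D=k((\phi^{-1}))$, a complete division ring with $|\phi|=p$. A \emph{lattice} in a finite-dimensional left $D$-space $X$ is a finitely generated $k[[\phi^{-1}]]$-submodule $L$ that spans $X$. It defines the norm $|x|=\inf\{p^j:x\in\phi^jL\}$. All norms on $X$ are equivalent. For an automorphism $\delta$ of $X$, set
\[
\ind\delta=\len\frac{\delta L}{L\cap\delta L}-\len\frac{L}{L\cap\delta L}.
\]
This index is independent of $L$, and it is additive under composition and in exact sequences.

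\begin{lem}\label{lem: index}
An isogeny $\delta$ of $B$ is invertible on $D\otimes M$, and $\deg\delta=p^{\ind\delta}$. Moreover, $\log_p\deg_i\delta$ is the length of the cokernel of $\delta$ on $k[[\phi]]\otimes M$.
\end{lem}

\begin{proof}
The ring $k\langle\phi\rangle$ is Euclidean on both sides, so elementary row and column operations diagonalize $\delta$. Elementary matrices are automorphisms of $B$ of index $0$. This reduces the lemma to the case $r=1$, where it is clear.
\end{proof}

In the next two lemmas, $X$ is any finite-dimensional $D$-space with an automorphism $\sigma$ and a finite group $\Gamma$ of automorphisms normalized by $\sigma$.

\begin{lem}\label{lem: trichotomy}
Suppose that $X\neq0$ has no proper nonzero subspace stable under $\sigma$ and $\Gamma$. Then $X$ is \emph{contracting} ($\sigma^n\to0$), \emph{expanding} ($\sigma^{-n}\to0$), or \emph{neutral} ($\sigma$ and $\Gamma$ map some lattice onto itself).
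\end{lem}

\begin{proof}
The subspaces $X^\pm=\{x:(\sigma^{\pm n}x)_{n\geq0}\text{ is bounded}\}$ are stable. If both equal $X$, then $\sigma$ and $\Gamma$ generate a bounded group, and the sum of the translates of a lattice is an invariant lattice.

Suppose that $X^+=0$, and fix a lattice $L$. The lattices $\bigcap_{i=0}^n\sigma^{-i}L$ decrease with $n$ and have zero intersection. As $L$ is linearly compact, one of them lies in $\phi^{-1}L$. For this $n$ and every $x$, there is $i$ with $1\leq i\leq n$ and $|\sigma^ix|\geq p|x|$. Iterating gives $|\sigma^jx|\gg p^{j/n}|x|$ uniformly in $x$ and $j\geq0$, so $X$ is expanding. In the same way, $X$ is contracting if $X^-=0$.
\end{proof}

For general $X$, take a composition series under $\sigma$ and $\Gamma$. Let $c(X)$ be the product of the numbers $p^{\ind\sigma}$ over its expanding factors.

\begin{lem}\label{lem: lattice}
There is a lattice $L\subset X$ with $\len((L+\sigma L)/L)=\log_pc(X)$.
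\end{lem}

\begin{proof}
Split the composition series as $X=\bigoplus X_j$, and write $\sigma=\sigma'+\sigma''$ with $\sigma'$ block diagonal and $\sigma''$ strictly block triangular. Choose lattices $L_j\subset X_j$ with $\sigma'L_j\supseteq L_j$ if $X_j$ is expanding, and $\sigma'L_j\subseteq L_j$ otherwise. Rescale them one at a time by powers of $\phi$, so that $L=\bigoplus L_j$ satisfies $\sigma''L\subseteq L$. Then $L+\sigma L=L+\sigma'L$.
\end{proof}

Now let $\sigma$ be an isogeny of $B$, and put $c_B=c(D\otimes M)$.

\begin{lem}\label{lem: graph}
The closure of the graph of $\sigma^n$ in $\P^r\times\P^r$ has degree $O(c_B^n)$.
\end{lem}

\begin{proof}
Take $L$ as in Lemma \ref{lem: lattice}, scaled to contain the $x_i$. The lattice $L'=L+\sigma L+\dots+\sigma^nL$ satisfies $\len(L'/L)\leq n\log_pc_B$. For $j\geq0$, the space $M_j=M\cap\phi^jL'$ therefore has $k$-dimension at most $rj+n\log_pc_B+C$, where $C$ is independent of $j$ and $n$.

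Choose a $k$-basis of $M$ adapted to $M_0\subseteq M_1\subseteq\cdots$, and give a basis element weight $p^j$ if it first occurs in $M_j$. Its $p$th power lies in $M_{j+1}$. So a $p$-fold factor in a monomial can be replaced by a linear combination of basis elements without raising the total weight. It follows that a polynomial of degree at most $p^j$ in elements of $M_0$ is a linear combination of monomials in the basis of $M_j$ with all exponents less than $p$. There are at most $p^Cc_B^np^{rj}$ such monomials. Since $x_i$ and $\sigma^nx_i$ lie in $M_0$, letting $j\to\infty$ bounds the leading coefficient of the Hilbert polynomial of the graph by $O(c_B^n)$.
\end{proof}

\begin{lem}\label{lem: vector escape}
Suppose that $\sigma$ has no linear factor on $B$. Let $K\supseteq k$ be a field, let $v:K^\times\to\Z$ be a valuation trivial on $k$, and let $\eta\in B(K)$ be a point that is not $v$-integral. Then there is $\vartheta>1$ such that $\max_i(-v(x_i(\sigma^n\eta)))\geq\vartheta^n$ for large $n$.
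\end{lem}

\begin{proof}
For $m\in M$ put $\|m\|=\max(0,-v(m(\eta)))$. This function is ultrametric, satisfies $\|\phi m\|=p\|m\|$, and is bounded by a multiple of a lattice norm. It extends to $\bigcup_j\phi^{-j}M$, and then by continuity to a seminorm on $X=D\otimes M$. Put $\|x\|'=\max_{0\leq j\leq r}\|\sigma^jx\|$. The kernel $Y$ of $\|\cdot\|'$ is a proper subspace. It is $\sigma$-stable, because the chain of subspaces $\bigcap_{j=0}^l\sigma^{-j}\ker\|\cdot\|$ is stationary from $l=r$ on. So $\|\cdot\|'$ is a norm on $X/Y$.

Each $\sigma^jx_i$ is a $k\langle\phi\rangle$-linear combination of the coordinates. Hence $\max_i\|\sigma^nx_i\|$ is comparable to $\max_i\|\sigma^nx_i\|'$, and so to the operator norm of $\sigma^n$ on $X/Y$. If $X/Y$ has an expanding composition factor under $\sigma$, we are done.

Otherwise, Lemma \ref{lem: lattice} with trivial $\Gamma$ gives arbitrarily large $\sigma$-stable lattices in $X/Y$. The image of $M$ in $X/Y$ is discrete, since $\|\cdot\|'$ takes integer values on it. Its intersection with a large stable lattice is a nonzero finite-dimensional $k$-space, and so contains an eigenvector of $\sigma$. Thus there is $m\in M\setminus Y$ with $\sigma m-\lambda m\in M\cap Y$. The module $M/(M\cap Y)$ is torsion-free, hence free, so $M\cap Y$ is the annihilator of a $\sigma$-stable vector subgroup of $B$. The restriction of $m$ to this subgroup is a linear factor, a contradiction.
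\end{proof}

\section{Periodic Points in $G/\Gamma$}\label{sec: interior}

Return to the setting of Section \ref{sec: affine}, and fix a prime $\ell\neq p$. Let $X^*(B_1)$ be the character group of $B_1$, and set
\[
H_\ell=H^1(B_0,\Q_\ell)\oplus(X^*(B_1)\otimes\Q_\ell).
\]
An endomorphism $\beta$ of $G$ has an integral characteristic polynomial on $H_\ell$. Put $P(\beta)=\det(1-\beta\mid H_\ell)$. Let $\alpha_1,\alpha_2,\dots$ be the complex roots of the characteristic polynomial of $\sigma$. None is a root of unity. Define
\[
\mu=\prod_j\max(1,|\alpha_j|),\qquad c=\prod_{i\geq2}c_{B_i},\qquad\Lambda=c\mu.
\]

\begin{lem}\label{lem: recurrent}
For $\gamma\in\Gamma$, the sequence $b_\gamma(n)=|P(\gamma\sigma^n)|/\mu^n$ is bounded and linearly recurrent.
\end{lem}

\begin{proof}
By \eqref{eqn: power}, the eigenvalues of $\beta=\gamma\sigma^n$ have absolute values $|\alpha_j|^n$, which gives the bound. The sequence $P(\gamma\sigma^n)=\sum_i(-1)^i\tr(\gamma\sigma^n\mid\bigwedge^iH_\ell)$ is linearly recurrent, so it remains to find its sign. We do this as for toral endomorphisms \cite{BLP}. The factor from $B_0$ is a degree, so it is positive. Let $X^u\subseteq X^*(B_1)\otimes\mathbb{R}$ be the spectral subspace for the eigenvalues of $\tau$ of absolute value greater than $1$. It is stable under $\sigma$ and $\Gamma$. The sign of $P(\beta)$ is that of $\det(-\beta\mid X^u)$, which has the form $\pm(\pm1)^n$.
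\end{proof}

Each of the three rings $k[[\phi]]$, $k[[\phi^{-1}]]$ and the Witt vectors of $k$ is a complete discrete valuation ring with residue field $k$. Below, $\cL$ is a finite direct sum of free modules of finite rank over these rings. Endomorphisms act on each summand separately, and $\varpi$ denotes the uniformizer appropriate to each summand. The next proposition is an equivariant form of the fixed point formula of \cite{BCH2}.

\begin{prop}\label{prop: formula}
There is such a module $\cL$, with an action of $\sigma$ and $\Gamma$, for which the following hold when $N$ is sufficiently divisible.
\begin{enumerate}
\item[(a)] For $\beta=\gamma\sigma^n$ with $n\geq1$, the length $e(\beta)$ of $\cL/(\beta-1)\cL$ is finite, and
\[
\#\ker(\beta-1)=c^n|P(\beta)|p^{-e(\beta)}.
\]
\item[(b)] The map $\tau-1$ is nilpotent on $\cL/\varpi\cL$.
\item[(c)] If some eigenvalue of $d\sigma$ is a root of unity, then $\cL\neq0$.
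\end{enumerate}
\end{prop}

\begin{proof}
The degree of $\beta-1$ on $B_0\times B_1$ is $|P(\beta)|$. Its inseparable degree there is $p^l$, where $l$ is the length of its cokernel on the Dieudonn\'e module of the connected part of the $p$-divisible group.

For $B_i$ with $i\geq2$, use Lemma \ref{lem: index}, and compute $\ind(\beta-1)$ on each composition factor of $D\otimes M$. On a contracting factor, $\beta^j\to0$. So $\beta$ preserves a lattice on which $1-\beta$ is invertible, and the index is $0$. On an expanding factor, the index is $\ind\beta+\ind(1-\beta^{-1})=n\ind\sigma$. On a neutral factor with invariant lattice $L$, it is $-\len(L/(\beta-1)L)$.

Thus (a) holds for the sum $\cL'$ of the Dieudonn\'e module, the modules $k[[\phi]]\otimes M$, and the invariant lattices of the neutral factors. Also $p^{e(\beta)}\geq\deg_i(\beta-1)$.

Enlarge $N$ so that every root of unity among the eigenvalues of $\sigma$ on $\cL'/\varpi\cL'$ has order dividing $N$. Apply Fitting's lemma to $\tau-1$ modulo each $\varpi^j$, and pass to the limit. This gives a decomposition $\cL'=\cL\oplus\cL''$, stable under $\sigma$ and $\Gamma$, in which $\cL$ satisfies (b) and $\tau-1$ is invertible on $\cL''$. By the choice of $N$, each $\tau^n-1$ is invertible on $\cL''$. By \eqref{eqn: power}, so is $\beta-1$. Discarding $\cL''$ therefore does not change $e(\beta)$. Finally, under the hypothesis of (c), some $\sigma^n-1$ is inseparable, so $e(\sigma^n)>0$.
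\end{proof}

\section{Lifting the Exponent}\label{sec: lifting}

The following lemma takes the place of the explicit valuation formulas in \cite[\S6]{Bridy}. Put $\kappa_\gamma(n)=p^{-e(\gamma\sigma^n)}$, and let $\Omega=\varprojlim_j\Z/Np^j\Z$. Since $p\mid N$, the elements of $1+N\Omega$ are units of $\Omega$.

\begin{lem}\label{lem: lifting}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item[(a)] The function $\kappa_\gamma$ extends continuously to $\Omega$.
\item[(b)] We have $\kappa_\gamma(an)=\kappa_\gamma(n)$ for $a\in1+N\Omega$ and $n\in\Omega$.
\item[(c)] For large $j$ we have $\kappa_\gamma(Np^{j+1})\leq\kappa_\gamma(Np^j)$. The inequality is strict if $\gamma=1$ and $\cL\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Nakayama's lemma, $\min(e(\beta),j)$ depends only on the action of $\beta$ on $\cL/\varpi^j\cL$. This module is killed by a power of $p$ and $\tau$ is unipotent on it, so $\tau$ has $p$-power order there. Hence $\kappa_\gamma$ is a uniform limit of functions with periods of the form $Np^i$.

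(b) By continuity, we may take $a$ and $n$ to be positive integers. Let $\beta=\gamma\sigma^n$. By \eqref{eqn: power}, we have $\beta^a=\gamma\sigma^{an}$, and each eigenvalue $\lambda$ of $\beta$ modulo $\varpi$ satisfies $\lambda^N=1$. Then $1+\lambda+\dots+\lambda^{a-1}=1$ in $k$, whether or not $\lambda=1$. So $1+\beta+\dots+\beta^{a-1}$ is invertible on $\cL$, and $e(\beta^a)=e(\beta)$.

(c) Let $\cL_\gamma=\bigcup_i\ker(\gamma-1)^i\subseteq\cL$. The quotient $\cL/\cL_\gamma$ is free, and $\gamma-1$ is injective on it, so its cokernel there has some finite length $l$. As in (a), the cokernel of $\gamma\tau^{p^j}-1$ on this quotient has length $l$ for large $j$. The kernels of the powers of $\gamma-1$ give a $\tau$-stable filtration of $\cL_\gamma$, with free quotients on which $\gamma$ is trivial. Hence, for large $j$,
\[
e(\gamma\tau^{p^j})=l+\len\big(\cL_\gamma/(\tau^{p^j}-1)\cL_\gamma\big).
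\]
Passing from $j$ to $j+1$ adds the length of the cokernel of $\sum_{i=0}^{p-1}\tau^{ip^j}$ on $\cL_\gamma$. This operator is nilpotent modulo $\varpi$, so the added length is positive if $\cL_\gamma\neq0$.
\end{proof}

\section{Periodic Points on the Boundary}\label{sec: boundary}

We use the theory of dynamical degrees in arbitrary characteristic, due to Truong \cite{Truong} and Dang \cite{Dang}. Let $X$ be a normal projective model of $k(G)$ with an ample divisor $H$. Let $p_1,p_2:X_n\to X$ be the projections from the normalized graph of $\sigma^n$. The limits
\[
\lambda_i(\sigma)=\lim_{n\to\infty}(p_2^*H^i\cdot p_1^*H^{g-i})^{1/n}
\]
exist and are independent of $X$ and $H$ \cite[Thm 1]{Dang}. For a map that preserves a fibration, the \emph{product formula} \cite[Thm 4]{Dang} says that $\lambda_i=\max_j\lambda_{i-j}^{\mathrm{base}}\lambda_j^{\mathrm{rel}}$. Here $\lambda_j^{\mathrm{rel}}$ is the corresponding limit for the restrictions of the iterates to a general fiber.

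\begin{lem}\label{lem: degrees}
We have $\lambda_j(\sigma)\leq\Lambda$ for all $j$.
\end{lem}

\begin{proof}
For $i\geq1$, the map $G/G_{i+1}\to G/G_i$ is a Zariski locally trivial torsor under $B_i$, which is $\G_m^r$ or $\G_a^r$. In a trivialization, $\sigma^n$ acts on a general fiber as $\sigma^n|_{B_i}$ followed by a translation. Translations extend to linear automorphisms of $\P^r\supset B_i$. So the relative dynamical degrees are those of $\sigma|_{B_i}$. By the product formula, it suffices to treat each $B_i$.

For vector groups, use Lemma \ref{lem: graph}. For the abelian variety $B_0$, the $j$th intersection number is a linear functional of the pullback by $\sigma^n$ of a class in $H^{2j}=\bigwedge^{2j}H^1$. It is therefore linearly recurrent in $n$, and its characteristic roots are products of $2j$ of the eigenvalues on $H^1$. For the torus $B_1$, let $\Delta$ be the standard simplex in $X^*(B_1)\otimes\mathbb{R}$. Counting characters shows that the graph of $\sigma^n$ has degree at most $r!\operatorname{vol}(\Delta+\sigma^n\Delta)$. This volume is at most the sum of the absolute values of the minors of all sizes of $\sigma^n$. In both cases the growth rate is at most the contribution of that group to $\mu$.
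\end{proof}

\begin{lem}\label{lem: polarized}
Suppose that $V$ is projective and $f$ is polarized, that is, $f^*H\equiv dH$ for some ample $H$ and some $d\geq2$. Then there is no linear factor.
\end{lem}

\begin{proof}
Computing on $W$ gives $\lambda_i(\sigma)=d^i$. Suppose that $m:G'\to\G_a$ is a linear factor, and let $G''$ be the identity component of its kernel. Then $G'/G''$ has dimension one, and $\sigma$ has degree one on it. The product formula, applied to $G\to G/G''$ and to $G/G''\to G/G'$, gives
\[
\lambda_{g-1}(\sigma)\geq\deg(\sigma|_{G''})\deg(\sigma|_{G/G'})=\deg\sigma=\lambda_g(\sigma),
\]
which is false.
\end{proof}

For the rest of this section and the next, assume that there is no linear factor. The next lemma says that $\sigma$ pushes every discrete valuation at infinity outward at an exponential rate.

\begin{lem}\label{lem: escape}
Let $v:k(G)^\times\to\Z$ be a valuation that is trivial on $k$ and has no center on $G$. There are $\vartheta>1$ and finitely many $u_j\in k(G)^\times$ such that $\max_j(-v(u_j\circ\sigma^n))\geq\vartheta^n$ for large $n$.
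\end{lem}

\begin{proof}
Let $K=k(G)$, and let $\cO_v$ be the valuation ring. The generic point of $G$ lies in $G(K)\setminus G(\cO_v)$. Let $i$ be least such that its image $\xi$ in $G/G_{i+1}$ is not integral. Since $B_0$ is complete, $i\geq1$. By local triviality of the torsor $G/G_{i+1}\to G/G_i$, we can write $\xi=\xi_0+\eta$, where $\xi_0$ is integral and $\eta\in B_i(K)$ is not.

We claim that for all large $n$, some coordinate of $\sigma^n\eta$ (or its inverse, if $i=1$) has a pole of order at least $\vartheta^n$. For $i\geq2$ this is Lemma \ref{lem: vector escape}, since a linear factor on $B_i$ would pull back to one on $G$. For $i=1$, the valuations of the coordinates of $\eta$ form a nonzero integer vector. On such vectors $\sigma$ acts by an integer matrix, no eigenvalue of which is zero or a root of unity. By Kronecker's theorem, the minimal polynomial of this matrix at our vector has a root of absolute value greater than $1$. This proves the claim.

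Cover $G/G_i$ by finitely many open sets that trivialize the torsor. Let the $u_j$ be the resulting fiber coordinates, together with their inverses if $i=1$. For each $n$, the $\cO_v$-point $\sigma^n\xi_0$ lies over one of these open sets. There the fiber component of $\sigma^n\xi$ differs from $\sigma^n\eta$ by an element of $B_i(\cO_v)$, so it has the same poles.
\end{proof}

\begin{prop}\label{prop: boundary}
There is $\rho<\Lambda$ such that $\#(\Per_n(f)\setminus U)=O(\rho^n)$.
\end{prop}

\begin{proof}
It suffices to count the points of $\Per_n(f)$ on an irreducible component $Z$ of $V'\setminus U$, where $V'\subseteq V$ is an affine open set. Let $\overline V\subseteq\P^a$ be a projective closure of $V'$. Blow up the closure $\overline Z$ of $Z$, and normalize in $k(G)$ by means of $\nu$. We obtain a normal projective model $q:X\to\overline V$ of $k(G)$, with a prime divisor $E$ such that $q(E)=\overline Z$.

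The order of vanishing along $E$ is a valuation $v$ whose center on $V$ lies outside $U$. Since $V$ is separated, $v$ has no center on $G$. Take $\vartheta$ and the $u_j$ from Lemma \ref{lem: escape}. Choose a very ample $H$ on $X$ such that $H-q^*\cO(1)$ is ample and each $u_j$ is a quotient of two sections of $H$. On $X_n$, let $E_n$ be the strict transform of $E$ under $p_1$, and consider the ample divisor $H_n=p_1^*H+p_2^*H$.

For large $n$, some $u_j\circ\sigma^n$ has a pole of order at least $\vartheta^n$ along $E$. The pullback by $p_2$ of the denominator of $u_j$ then vanishes to at least that order along $E_n$. Therefore
\begin{equation}\label{eqn: saving}
\vartheta^n(H_n^{g-1}\cdot E_n)\leq(H_n^{g-1}\cdot p_2^*H)\leq(H_n^g).
\end{equation}

We may assume that $Z\cap f^{-n}(V')$ is nonempty. Let $Z_n\subseteq\P^a\times\P^a$ be the closure of the graph of $f^n$ on this set. The points of $\Per_n(f)\cap Z$ give isolated points of the intersection of $Z_n$ with the diagonal. In the Segre embedding this is a linear section, so B\'ezout's inequality bounds their number by $\deg Z_n$.

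The map $(qp_1,qp_2)$ sends $E_n$ onto $Z_n$. Let $H_n'$ be the pullback of the Segre class to $X_n$, and let $z=\dim Z$. Both $H_n'$ and $H_n-H_n'$ are nef, and $H_n$ has degree at least $1$ on the generic fiber of $E_n\to Z_n$. Hence
\[
\deg Z_n\leq((H_n')^z\cdot H_n^{g-1-z}\cdot E_n)\leq(H_n^{g-1}\cdot E_n).
\]
By \eqref{eqn: saving} and Lemma \ref{lem: degrees}, this is $O(\vartheta^{-n}(\Lambda+\varepsilon)^n)$ for every $\varepsilon>0$.
\end{proof}

\section{Multipliers on the Boundary}\label{sec: multipliers}

In this section $V$ is projective, and $W$ is the compactification of $G$ from Section \ref{sec: affine}. Our goal is the following.

\begin{prop}\label{prop: transversal}
Suppose that $\sigma^n$ fixes $w\in W(k)$ and that $1$ is not an eigenvalue of $d\sigma^n$ at the origin of $G$. Then $1$ is not an eigenvalue of $\sigma^n$ on the Zariski tangent space $T_wW$.
\end{prop}

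The group $G$ need not act on $W$. We will show that its formal group nevertheless acts transitively on the part of the formal neighborhood of $w$ that $\sigma^n$ does not contract.

Let $A$ be the completion of $\cO=\cO_{W,w}$. By analytic normality it is a normal domain. Write $\fm$ for its maximal ideal, $F$ for its fraction field, and $K=k(G)\subseteq F$. Pullback by $\sigma^n$ is a finite local endomorphism $s$ of $A$, which is injective by dimension. Call a prime of $A$ \emph{interior} if its image in $W$ lies in $G$.

\begin{lem}\label{lem: ideal}
Let $J$ be a nonzero fractional ideal of $A$. Suppose that $A\,s(J)=J$ and that $J_\fp=A_\fp$ for all interior primes $\fp$. Then $J=A$.
\end{lem}

\begin{proof}
Let $Y$ be the normalized blow-up of $J$, and write $J\cO_Y=\cO_Y(-E)$. The blow-up of $A\,s(J)$ is a closed subscheme of the base change by $s$ of the blow-up of $J$. So $s$ lifts to a finite dominant self-map of $Y$ that pulls $E$ back to $E$.

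Suppose that $E\neq0$, and let $v$ be the order of vanishing along one of its components. Each $v\circ s^i$ is a multiple of the order along a component of $E$, and $(v\circ s^i)(J)=v(J)\neq0$. Hence only finitely many valuations $v\circ s^i$ occur. The center of $v$ on $A$ is not interior, so $v|_K$ has no center on $G$. This contradicts Lemma \ref{lem: escape}.

So $J\cO_Y=\cO_Y$. Then $J\subseteq H^0(Y,\cO_Y)=A$, and $J\not\subseteq\fm$.
\end{proof}

Let $\widehat\cO_G$ be the completed local ring of $G$ at the origin, with maximal ideal $\fm_G$. Put $\cD_j=(\widehat\cO_G/\fm_G^{j+1})^*$. The union $\cD=\bigcup\cD_j$ is the commutative algebra of translation-invariant differential operators on $G$, and $\cD^*=\widehat\cO_G$.

If $Q>j$ is a power of $p$, the elements of $\cD_j$ are linear over the field $K^Q$ of $Q$th powers. Since $\cO$ is finite over $\cO^Q$, we have $A=\cO\otimes_{\cO^Q}A^Q$ and $F=K\otimes_{K^Q}F^Q$. We extend $\cD_j$ to $F$ by $F^Q$-linearity. The extension is independent of $Q$, and it respects composition and the Leibniz rule. If $s_*$ denotes the endomorphism of $\cD_j$ induced by $\sigma^n$, then
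\begin{equation}\label{eqn: commute}
\partial\circ s=s\circ(s_*\partial).
\end{equation}
The set $\cD_jA$ lies in a fractional ideal, again because $\cO$ is finite over $\cO^Q$.

\begin{lem}\label{lem: simple}
Let $\fp$ be interior. Then $\cD$ preserves $A_\fp$, and for each nonzero $h\in A_\fp$, some $\partial h$ with $\partial\in\cD$ is a unit of $A_\fp$.
\end{lem}

\begin{proof}
The localization $\cO'$ of $\cO$ at $\fp\cap\cO$ is a local ring of $G$. So it is stable under $\cD$ and free over $(\cO')^Q$, say with basis $(y_i)$. Then $A_\fp=\bigoplus y_iA_\fp^Q$, which gives the first claim.

Write $h=\sum y_ia_i^Q$. The coordinate functionals of the basis $(y_i)$ are differential operators on $\cO'$, hence $\cO'$-linear combinations of elements of $\cD$. If $\cD h\subseteq\fp A_\fp$, it follows that all $a_i$ lie in $\fp A_\fp$. Then $h$ lies in the $Q$th power of this ideal for every $Q$, so $h=0$.
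\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: transversal}]
Fitting's lemma, applied to $s$ on each $A/\fm^j$, gives $A=R\oplus I$, where
\[
R=\bigcap_is^i(A),\qquad I=\{h\in A:s^i(h)\to0\}.
\]
Here $I$ is an ideal, and $R\cong A/I$ is a complete Noetherian local subring on which $s$ is an automorphism. We have $\fm/\fm^2=\fm_R/\fm_R^2\oplus I/\fm I$, and $s$ is nilpotent on the second summand. So we must show that $s-1$ is invertible on $\fm_R/\fm_R^2$.

\emph{Step 1: $\cD$ preserves $R$.} Write $\cD_j=\cD'\oplus\cD''$, with $s_*$ nilpotent on $\cD'$ and bijective on $\cD''$. Since $R=s^i(R)$ for all $i$, equation \eqref{eqn: commute} shows that $\cD'R=0$, and then that the $k$-span $\cD_jR=\cD''R$ satisfies $s(\cD_jR)=\cD_jR$. The fractional ideal $J$ that it generates contains $1$, so $J_\fp=A_\fp$ at interior primes. By Lemma \ref{lem: ideal}, $\cD_jR\subseteq A$. Therefore $\cD_jR=s^i(\cD_jR)\subseteq s^i(A)$ for all $i$, and $\cD_jR\subseteq R$.

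\emph{Step 2: $R$ embeds in $\widehat\cO_G$.} Define $\iota:R\to\cD^*=\widehat\cO_G$ by
\[
\iota(h)(\partial)=(\partial h)(w).
\]
By the Leibniz rule, $\iota$ is a local ring homomorphism. It commutes with $\cD$, and $\iota\circ s=(\sigma^n)^*\circ\iota$ by \eqref{eqn: commute}. Its kernel $\mathfrak a$ is thus $\cD$-stable, and $s(\mathfrak a)=\mathfrak a$ because $(\sigma^n)^*$ is injective. If $\mathfrak a\neq0$, then Lemmas \ref{lem: simple} and \ref{lem: ideal} give $\mathfrak aA=A$. This is impossible, as $\mathfrak a\subseteq\fm$. So $\iota$ is injective. By linear compactness it is a homeomorphism onto a closed subalgebra, which we identify with $R$.

\emph{Step 3: conclusion.} Since $R$ is closed and $\cD$-stable, it is the annihilator of an ideal of $\cD$. So the comultiplication of $\widehat\cO_G$ maps $R$ into $R\widehat\otimes R$. It sends $h\in\fm_R$ to $h\otimes1+1\otimes h$ modulo $\fm_R\widehat\otimes\fm_R$. Consider the endomorphism $\delta=\sigma^n+[p-1]$ of $G$. It follows that $\delta^*$ preserves $R$, and that it acts on $\fm_R/\fm_R^2$ as $s+(p-1)=s-1$.

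Now $d\delta=d\sigma^n-1$ is invertible, so $\delta^*$ is an automorphism of $\widehat\cO_G$. It is injective, hence bijective, on the image of $R$ in each $\widehat\cO_G/\fm_G^j$. Thus $\delta^*$ is an automorphism of $R$, and $s-1$ is invertible on $\fm_R/\fm_R^2$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof1}

We begin with a criterion for a differential boundary. Its proof follows H\"older's argument for the gamma function \cite{Holder}, with small rotations in place of the shift.

\begin{lem}\label{lem: Holder}
Let $S(t)$ be holomorphic on the unit disc, with no holomorphic continuation across any arc of the unit circle. Suppose that for every root of unity $\omega$ of $p$-power order, $r_\omega(t)=S(\omega t)-S(t)$ continues meromorphically to a larger disc. Then $S$ has a differential boundary.
\end{lem}

\begin{proof}
Let $\Theta=t\,d/dt$, and let $\mathcal M$ be the field of meromorphic germs at a point $t_0$ of the circle. Suppose that $S,\Theta S,\dots,\Theta^lS$ are algebraically dependent over $\mathcal M$, with $l$ minimal. The relations form a principal prime ideal of $\mathcal M[Y_0,\dots,Y_l]$. Let $T(t,Y)$ be a generator, of total degree $d\geq1$, scaled so that some monomial of degree $d$ has coefficient $1$.

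For $\omega$ close to $1$, the polynomial
\[
T(\omega t,\,Y_0+r_\omega,\dots,Y_l+\Theta^lr_\omega)
\]
is another relation. It has degree $d$, and the chosen monomial again has coefficient $1$, so it equals $T$. Hence the coefficients of the top homogeneous part $T_d$ are invariant under arbitrarily small rotations, and so they are constant.

Choose a monomial that occurs in some $\partial T_d/\partial Y_i$. Let $c_i\in\C$ be its coefficient in $\partial T_d/\partial Y_i$, and let $u(t)$ be its coefficient in $T$. Comparing coefficients of this monomial gives
\[
u(\omega t)+\sum_ic_i\Theta^ir_\omega(t)=u(t).
\]
So $u+\sum c_i\Theta^iS$ is invariant under arbitrarily small rotations, and is constant too. Near a point of the circle at which $u$ is holomorphic, $S$ then solves a nonsingular linear differential equation. It therefore continues holomorphically across that point, a contradiction.
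\end{proof}

We now prove the conclusion of Theorem \ref{thm: main} whenever there is no linear factor and $\cL\neq0$. This suffices by Proposition \ref{prop: formula}(c), since nonzero elements of $\overline{\F}_p$ are roots of unity.

Put $a_n=\#\Per_n(f)/\Lambda^n$ and $S(t)=\sum_{n\geq1}a_nt^n$, so that $S(\Lambda t)=t\zeta'(t)/\zeta(t)$. Lemma \ref{lem: count} and Propositions \ref{prop: formula} and \ref{prop: boundary} give
\begin{equation}\label{eqn: asymptotic}
a_n=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}b_\gamma(n)\kappa_\gamma(n)+O((\rho/\Lambda)^n).
\end{equation}
In particular, $a_n$ is bounded. If $\zeta$ is differentially algebraic over a field of germs, then so is $t\zeta'/\zeta$. It is therefore enough to check the two hypotheses of Lemma \ref{lem: Holder} for $S$.

\subsection{Rotations}
Let $\omega$ have order $p^i$. If $p^i\nmid n$ and $n'\equiv n\pmod{Np^i}$, then $n'=an$ for some $a\in1+N\Omega$. By Lemma \ref{lem: lifting}(b), the sequence $(\omega^n-1)\kappa_\gamma(n)$ is periodic. Its product with $b_\gamma(n)$ is linearly recurrent. By \eqref{eqn: asymptotic}, $S(\omega t)-S(t)$ is the sum of a rational function and a function holomorphic for $|t|<\Lambda/\rho$.

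\subsection{Singularities}
We locate singularities by computing mean values, a method that goes back to Hecke \cite{Hecke}. As $b_\gamma$ is bounded and linearly recurrent, we can write
\[
b_\gamma(n)=w_\gamma(n)+\sum_jq_{\gamma,j}z_j^n+o(1).
\]
Here $w_\gamma$ is periodic, the sum is finite, and the $z_j$ lie on the unit circle and are not roots of unity. Enlarge $N$ to a period of all the $w_\gamma$. Then $w_\gamma(0)$ is the mean value of $b_\gamma$ over the multiples of $N$, so $w_\gamma(0)\geq0$. Moreover $w_1(0)>0$. Indeed,
\[
b_1(n)=\prod_{|\alpha_j|=1}|1-\alpha_j^n|+o(1),
\]
and on the multiples of $N$ this product is almost periodic, nonnegative, and not identically zero.

Define a continuous function on $\Omega$ by $\kappa=|\Gamma|^{-1}\sum_\gamma w_\gamma\kappa_\gamma$. The characters of $\Omega$ are the maps $n\mapsto\xi^n$, where $\xi$ is a root of unity of order dividing some $Np^j$. Approximating $\kappa_\gamma$ uniformly by periodic functions shows that $z_j^n\kappa_\gamma(n)\xi^n$ has mean zero. So \eqref{eqn: asymptotic} gives
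\[
\lim_{x\to\infty}\frac1x\sum_{n\leq x}a_n\xi^n=\int_\Omega\kappa(n)\xi^n\,dn=:\widehat\kappa(\xi).
\]
By Abel summation, $(1-y)S(y\xi)\to\widehat\kappa(\xi)$ as $y\to1^-$. It remains to show that $\Xi=\{\xi:\widehat\kappa(\xi)\neq0\}$ is dense in the circle.

By Lemma \ref{lem: lifting}(c), the sequence $\kappa(Np^j)$ is eventually strictly decreasing. So $\kappa$ takes infinitely many values, and $\Xi$ is infinite. By Lemma \ref{lem: lifting}(b), we have $\widehat\kappa(\xi^a)=\widehat\kappa(\xi)$ for $a\equiv1\pmod N$. Thus, with each $\xi$, the set $\Xi$ contains the coset $\xi\langle\xi^N\rangle$. These cosets are arbitrarily large, so $\Xi$ is dense. This completes the proof. \qed

\begin{rem}\label{rem: affine}
As observed in \cite{BCH2}, the sequence $\deg(\sigma^n-1)$ need not be linearly recurrent on a vector group. For example, let $V=G=\G_a^2$ over $\overline{\F}_p$, and let $\sigma(x,y)=(y,y^p-x^p)$. Then $d\sigma$ is nilpotent. Over $\F_p[\phi]$, the characteristic polynomial of $\sigma$ is $T^2-\phi T+\phi$. Its roots in $\F_p((\phi^{-1}))$ satisfy $|T_1|=p$ and $|T_2-1|=1/p$. Hence
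\[
\#\Per_n(\sigma)=|T_1^n-1|\,|T_2^n-1|=p^{n-p^{v_p(n)}}.
\]
This is not of the form $c^n$, so $\cL\neq0$, and $\zeta$ has a differential boundary. Theorem \ref{thm: main2} therefore fails for affine varieties.
\end{rem}

\section{Proof of Theorem \ref{thm: main2}}\label{sec: proof2}

We use the Lefschetz--Verdier formula together with Varshavsky's computation of its local terms \cite{Var}, in the following form. Let $u$ be a self-map of a proper $k$-scheme $X$, and suppose that at no fixed point is $1$ an eigenvalue of $u$ on the Zariski tangent space. Then
\begin{equation}\label{eqn: Lefschetz}
\#\Fix(u\mid X)=\sum_i(-1)^i\tr(u^*\mid H^i(X,\Q_\ell)).
\end{equation}

The map $f^n$ can violate this hypothesis at singular points of $V$, so we transfer the count to $W$. Let $W_j\subseteq W^j$ be the reduced $j$-fold fiber product of $W$ over $V$. It carries commuting actions of $\sigma$ and of the symmetric group $\mathfrak S_j$. Let $l$ bound the sizes of the fibers of $\nu$.

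For $x\in\Per_n(f)$, the map $\sigma^n$ sends the nonempty finite set $\Phi=\nu^{-1}(x)$ into itself. It has $1$ as an eigenvalue on the vector space $\Q[\Phi]$ with basis $\Phi$. Expanding the equation $\det(1-\sigma^n\mid\Q[\Phi])=0$ gives
\begin{align*}
1&=\sum_{j=1}^l(-1)^{j-1}\tr\Big(\sigma^n\,\Big|\,\bigwedge\nolimits^j\Q[\Phi]\Big)\\
&=\sum_{j=1}^l\frac{(-1)^{j-1}}{j!}\sum_{a\in\mathfrak S_j}\sgn(a)\,\#\Fix(a\sigma^n\mid\Phi^j).
\end{align*}
Every fixed point of $a\sigma^n$ on $W_j$ lies over a point of $\Per_n(f)$. Summing over $x$, we obtain
\begin{equation}\label{eqn: descent}
\#\Per_n(f)=\sum_{j=1}^l\frac{(-1)^{j-1}}{j!}\sum_{a\in\mathfrak S_j}\sgn(a)\,\#\Fix(a\sigma^n\mid W_j).
\end{equation}

Let $(w_1,\dots,w_j)\in W_j$ be fixed by $a\sigma^n$. The tangent space of $W_j$ there embeds in $\bigoplus_iT_{w_i}W$, and $(a\sigma^n)^{j!}$ acts diagonally as $\sigma^{nj!}$. By hypothesis, no eigenvalue of $d\sigma$ is a root of unity. So Proposition \ref{prop: transversal} shows that $1$ is not an eigenvalue of $(a\sigma^n)^{j!}$ on this tangent space, and hence not an eigenvalue of $a\sigma^n$. Thus \eqref{eqn: Lefschetz} applies to every term of \eqref{eqn: descent}.

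Let $H^{i,j}\subseteq H^i(W_j,\Q_\ell)$ be the subspace on which $\mathfrak S_j$ acts by the sign character. We have shown that
\[
\#\Per_n(f)=\sum_{i}\sum_{j=1}^l(-1)^{i+j-1}\tr((\sigma^*)^n\mid H^{i,j})
\]
for all $n\geq1$. Therefore
\[
\zeta(f,V;t)=\prod_{i}\prod_{j=1}^l\det(1-t\sigma^*\mid H^{i,j})^{(-1)^{i+j}}.
\]
This series lies in $\Q_\ell(t)\cap\Q[[t]]$, and so in $\Q(t)$. \qed

\begin{proof}[Proof of Corollary \ref{cor: main}]
There is no linear factor over $\overline{\F}_p$. An endomorphism of $\P^g$ of degree at least $2$ is polarized, so it has none by Lemma \ref{lem: polarized}. The first claim now follows from Theorems \ref{thm: main} and \ref{thm: main2}. Over $\overline{\F}_p$, the rational case is the one in which $d\sigma$ is nilpotent. Since $\pi$ is generically \'etale, this happens exactly when an iterate of $f$ has zero differential at the generic point.
\end{proof}

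\end{document}
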